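\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}

\title{The bounded/proper alternative for amenable Lie and algebraic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract} Property PL asks that each length function on a locally compact group be bounded or proper. Property $BP_{L^p}$ asks this only of the lengths arising from affine isometric actions on $L^p$-spaces. Tessera and Valette showed that the two properties agree, and determined when they hold, in three classes: abelian groups, amenable almost connected Lie groups, and amenable linear algebraic groups over local fields of characteristic 0. We give a shorter and more elementary proof. One direction reduces to the limit of a difference quotient. The other follows, in all three classes, from a single cocycle built out of induced characters.
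\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group. We call $L:G\rightarrow[0,+\infty[$ a {\it length function} if it is bounded on each compact set and satisfies $L(g^{-1})=L(g)$ and $L(gh)\leq L(g)+L(h)$ for $g,h\in G$. It is {\it proper} if all the sets $\{L\leq r\}$ are relatively compact. For $1\leq p<\infty$, it is {\it of $L^p$-type} if $L(g)=\|\alpha(g)\xi-\xi\|_p$, where $\alpha$ is a continuous action of $G$ by affine isometries on an $L^p$-space and $\xi$ is a point of that space.

\begin{Def} (Cornulier \cite{Cor}) {\it Property PL} holds for $G$ if all unbounded length functions on $G$ are proper.
\end{Def}

\begin{Def} (Tessera and Valette \cite{TV}) {\it Property $BP_{L^p}$} holds for $G$ if all unbounded length functions of $L^p$-type on $G$ are proper.
\end{Def}

Thus PL implies $BP_{L^p}$ for every $p$. Cornulier established PL for simple algebraic groups over local fields, and also for some amenable groups such as $\R^d\rtimes\mathrm{SO}(d)$ with $d\geq 2$ (Theorem 1.4 and Propositions 1.8, 1.9 in \cite{Cor}). The main result of Tessera and Valette is that $BP_{L^p}$ implies PL in several classes of amenable groups, with a list of the groups for which this happens. It consists of the three statements below (Theorems 1.3, 1.4 and 1.5 in \cite{TV}), and our purpose is to simplify their proof. We do not revisit the results of \cite{TV} on non-amenable groups and on centers.

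\begin{Thm}\label{abelian} For a locally compact abelian group $G$, these conditions are equivalent:
\begin{enumerate}
\item[a)] property PL;
\item[b)] property $BP_{L^p}$ for one (resp.\ all) $p\geq 1$;
\item[c)] compactness.
\end{enumerate}
\end{Thm}

{\bf Notation:} For a local field $F$ of characteristic 0, we write $F_0$ for the closure of $\Q$ in $F$. So $F_0=\R$, or $F_0=\Q_q$ for a prime $q$. Continuous automorphisms of the group $V=F^d$ are $F_0$-linear, and $\GL(V)$ stands for the group of those.

\begin{Thm}\label{vector} Let $F$ be a local field of characteristic 0. Suppose that $V\simeq F^d$, with $d\geq 1$, is closed, normal and co-compact in the locally compact group $G$. Then these conditions on $G$ are equivalent:
\begin{enumerate}
\item[a)] property PL;
\item[b)] property $BP_{L^p}$ for one (resp.\ all) $p\geq 1$;
\item[c)] the image of $G/V$ in $\GL(V)$ is infinite, and irreducible over $F_0$.
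\end{enumerate}
\end{Thm}

\begin{Thm}\label{amenable} Let $G$ be non-compact and amenable. Suppose that $G$ is an almost connected Lie group (and set $F=\R$), or that $G=\mathbb{G}(F)$ for a linear algebraic group $\mathbb{G}$ over a non-Archimedean local field $F$ of characteristic 0. Then these conditions on $G$ are equivalent:
\begin{enumerate}
\item[a)] property PL;
\item[b)] property $BP_{L^p}$ for one (resp.\ all) $p\geq 1$;
\item[c)] for some compact normal subgroup $W$, the quotient $H=G/W$ contains a closed, co-compact, normal subgroup $V\simeq F^d$, with $d\geq 1$, such that the image of $H/V$ in $\GL(V)$ is infinite, and irreducible over $F_0$.
\end{enumerate}
\end{Thm}

\begin{Rem} In \cite{TV}, condition (c) is phrased by asking that the quotient by $V$ be infinite and act irreducibly. Two conventions are implicit there, and we have spelled them out because $(c)\Rightarrow(a)$ is false without them. It is the {\it image} in $\GL(V)$ that must be infinite: the group $\R\times\T$ fails PL by Theorem \ref{abelian}. And irreducibility is meant {\it over $F_0$}: on $\C^3\rtimes\mathrm{SO}(3)$, the length $(v,k)\mapsto\|\mathrm{Im}\,v\|$ is unbounded and not proper. Both conventions make $(b)\Rightarrow(c)$ stronger.
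\end{Rem}

Let us compare the two proofs. For $(c)\Rightarrow(a)$, let $K$ be the image of $G$ in $\GL(V)$. Following a suggestion of Cornulier, it is shown in \cite{TV} that a sum of orbit maps $K^d\rightarrow V$ is somewhere a submersion. So sums and differences of points of an orbit fill a ball, whose radius must then be bounded below uniformly over the unit sphere. We need neither open images nor uniformity. A length is bounded near the identity, so it is enough to {\it approximate} a vector by a difference of two points of an orbit, and one difference quotient does this for all the vectors of a line. This is a Mautner-type argument, in the spirit of Proposition 4.1 in \cite{Cor}. As in \cite{TV}, irreducibility then supplies a basis of translates of a tangent vector.

For $(b)\Rightarrow(c)$, the route taken in \cite{TV} goes through the structure theorem of Caprace and Monod \cite{CaMo}, the fixed point theorem for $L^1$ of Bader, Gelander and Monod \cite{BGM}, the existence of unbounded $L^p$-actions of non-compact amenable groups, the structure theory of locally compact abelian groups, and several reductions to semi-direct products. We replace all of this by Proposition \ref{obstruction}. Its proof keeps one idea of \cite{TV}: the alternating choice of characters and group elements in their Theorem 4.3, which generalizes an example of Edelstein \cite{Edel}. We combine it with two classical devices. Inducing the characters makes splittings unnecessary. Summing coboundaries with growing weights, as in Guichardet's proof that FH implies (T) (see Section 2.12 in \cite{BHV}), gives unboundedness without a fixed point theorem. Finally, we apply the result to one well-chosen quotient of $G$, instead of analyzing all normal subgroups.

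Apart from basic harmonic analysis and Lie theory, we quote only the three classical structure facts stated in Section \ref{last}. Section 2 is about passing to quotients, Section 3 constructs the cocycle, and Section 4 proves the three theorems. In each of them $(a)\Rightarrow(b)$ holds by definition, for all $p$, and will not be mentioned again.

\section{Generalities on length functions}

The second part of the next lemma is Lemma 3.1 in \cite{Cor}; we repeat its short proof.

\begin{Lem}\label{quotient} Let $N$ be a closed normal subgroup of $G$.
\begin{enumerate}
\item[1)] Assume that $G$ has $BP_{L^p}$. Then $G/N$ has $BP_{L^p}$. If moreover $G/N$ carries an unbounded length function of $L^p$-type, then $N$ is compact.
\item[2)] If $N$ is compact and $G/N$ has PL, then $G$ has PL.
\end{enumerate}
\end{Lem}

{\bf Proof:} 1) An unbounded length $L$ of $L^p$-type on $G/N$ lifts to one on $G$, which is proper. The sublevel sets of the lift contain $N$ and project onto those of $L$. So $N$ is compact and $L$ is proper.

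2) If $L$ is a length function on $G$, then $L'(gN)=\sup_{gN}L$ is one on $G/N$, and $L(g)\leq L'(gN)\leq L(g)+\sup_NL$. So $L$ is bounded (resp.\ proper) as soon as $L'$ is.
\hfill$\square$

\section{An obstruction to property $BP_{L^p}$}

Throughout this section we fix $p\geq 1$, a $\sigma$-compact locally compact group $H$, and a closed, co-compact, abelian normal subgroup $A$ of $H$. Let $dx$ be the Haar probability measure of $H/A$. For $\chi$ in the dual group $\hat{A}$ and $x\in H/A$, we set $\chi^x(a)=\chi(xax^{-1})$.

\subsection{Induced characters}

We need a concrete form of Fell's continuity of induction (cf.\ Appendix F in \cite{BHV}), which we prove directly. Let $\one$ be the constant function 1 on $H/A$.

\begin{Lem}\label{induced} To each $\chi\in\hat{A}$ close enough to the trivial character, one can attach a continuous isometric linear representation $\pi_\chi$ of $H$ on $L^p(H/A)$, so that the functions $\ell_\chi(g)=\|\pi_\chi(g)\one-\one\|_p$ satisfy:
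\begin{enumerate}
\item[1)] $\ell_\chi\rightarrow 0$ uniformly on compact subsets of $H$, as $\chi\rightarrow 1$;
\item[2)] $\ell_\chi(a)^p=\int_{H/A}|\chi^x(a)-1|^p\,dx$ for $a\in A$;
\item[3)] $\sup_A\ell_\chi\geq 1$ if $\chi\neq 1$.
\end{enumerate}
\end{Lem}

{\bf Proof:} Write $H=AC$ with $C$ a compact set, and take a non-negative $\varphi\in C_c(H)$ which is positive on $C$. The continuous function
$$f_\chi(x)=\int_A\varphi(ax)\overline{\chi(a)}\,da\qquad(x\in H)$$
satisfies $f_\chi(ax)=\chi(a)f_\chi(x)$. As $\chi\rightarrow 1$, it converges uniformly on compact sets to $f_1$, which is everywhere positive. So for $\chi$ near 1 it has no zero on $C$, hence none on $H$, and $u_\chi=f_\chi/|f_\chi|$ tends to 1 uniformly on compact sets. The function $c(x,g)=u_\chi(xg)/u_\chi(x)$ descends to a continuous map $H/A\times H\rightarrow\T$, with $c(x,gh)=c(x,g)c(xg,h)$. We may therefore define a continuous isometric representation by
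$$(\pi_\chi(g)\xi)(x)=c(x,g)\,\xi(xg).$$
Now (1) follows from $\ell_\chi(g)\leq\sup_{x\in C}|u_\chi(xg)-u_\chi(x)|$, and (2) from $c(x,a)=\chi^x(a)$.

For (3), let $\mu$ be a probability measure with positive density on the $\sigma$-compact group $A$. For every character $\psi\neq 1$, the number $\hat{\mu}(\psi)=\int\psi\,d\mu$ has modulus $<1$. By (2) we have $\ell_\chi(a)\geq|1-\int_{H/A}\chi^x(a)\,dx|$. Integrating against the convolution power $\mu^{*n}$ gives
$$\sup_A\ell_\chi\geq\Big|1-\int_{H/A}\hat{\mu}(\chi^x)^n\,dx\Big|,$$
and the right-hand side tends to 1 by dominated convergence.
\hfill$\square$

\begin{Rem} We use complex scalars, as in \cite{TV}. For real scalars, let $H$ act on $L^p(H/A\times\T,\R)$ by $(\pi_\chi(g)\xi)(x,z)=\xi(xg,c(x,g)z)$, and replace $\one$ by the unit vector proportional to $\mathrm{Re}\,z$. The functions $\ell_\chi$ are unchanged, and so is the rest of the paper.
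\end{Rem}

\subsection{The cocycle}

\begin{Prop}\label{obstruction} Assume that $A$ is not compact, and that $H=G/N$ for a locally compact group $G$ with property $BP_{L^p}$. Then $N$ is compact, and the image of $H$ in $\mathrm{Aut}(A)$ is infinite.
\end{Prop}

{\bf Proof:} Let $K$ be this image. By Lemma \ref{quotient}(1), it suffices to build an unbounded length function of $L^p$-type on $H$ which, if $K$ is finite, is not proper.

Let $(D_n)_{n\geq 1}$ be an increasing sequence of compact sets whose interiors cover $H$. We choose characters $\chi_n\neq 1$ and elements $a_n\in A$, in the order $\chi_1,a_1,\chi_2,a_2,\dots$, so that, writing $\ell_n=\ell_{\chi_n}$:
\begin{enumerate}
\item[i)] $\ell_n\leq 4^{-n}$ on $D_n\cup\{a_1,\dots,a_{n-1}\}$;
\item[ii)] $\sum_{k\leq n}2^k\ell_k(a_n)\leq 1$, and $a_n\notin D_n$ if $K$ is finite.
\end{enumerate}
Since $A$ is not compact, $\hat{A}$ is not discrete, so Lemma \ref{induced}(1) provides $\chi_n$. If $K$ is infinite, take $a_n=1$. If $K$ is finite, the characters $\chi_k^x$ (for $k\leq n$ and $x\in H/A$) are finite in number, and together they define a homomorphism $\Psi:A\rightarrow\T^r$. By Lemma \ref{induced}(2), the inequality in (ii) holds throughout $\Psi^{-1}(\Omega)$ for some open neighborhood $\Omega$ of 1. As $\overline{\Psi(A)}$ is compact, finitely many translates of $\Psi^{-1}(\Omega)$ cover $A$. So $\Psi^{-1}(\Omega)$ is not contained in $D_n$, which provides $a_n$.

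Let $\pi$ be the $\ell^p$-sum of the $\pi_{\chi_n}$, acting on $L^p(\N\times H/A)$, and set
$$b(g)=\big(2^n(\pi_{\chi_n}(g)\one-\one)\big)_{n\geq 1}.$$
By (i) this sum of coboundaries converges uniformly on compact sets. So $b$ is a continuous cocycle, and $\alpha(g)\xi=\pi(g)\xi+b(g)$ is a continuous affine isometric action. The length $L(g)=\|b(g)\|_p$ satisfies, for every $n$,
$$2^n\ell_n\leq L\leq\sum_{k\geq 1}2^k\ell_k.$$
The first inequality and Lemma \ref{induced}(3) show that $L$ is unbounded. The second, with (i) and (ii), gives $L(a_n)\leq 1+\sum_{k>n}2^{-k}\leq 2$. If $K$ is finite, the $a_n$ leave every compact set, so $L$ is not proper.
\hfill$\square$

\section{Amenable groups}

\subsection{Abelian groups: proof of Theorem \ref{abelian}}

All lengths on a compact group are bounded, so only $(b)\Rightarrow(c)$ needs an argument. Let $G$ be abelian and non-compact. It is enough to find a non-compact, $\sigma$-compact quotient $H$ of $G$: since $H$ acts trivially on $A=H$, Proposition \ref{obstruction} then shows that $G$ fails $BP_{L^p}$.

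Let $U$ be the open subgroup generated by a compact neighborhood of the identity. If $G/U$ is finite, take $H=G$. Otherwise $G/U$ has a countably infinite subgroup $\Lambda$. Writing $\Lambda=\Z^{(\N)}/P$, we embed it in the countable divisible group $\Q^{(\N)}/P$. By divisibility the embedding extends to a homomorphism on $G/U$, whose image $H$ is countably infinite.
\hfill$\square$

\subsection{Proof of Theorem \ref{vector}}

Restricting scalars, we assume that $F=F_0$. We write $V$ additively and give it the maximum norm. The next lemma is a classical fragment of the closed subgroup theorem of von Neumann and Cartan.

\begin{Lem}\label{oneparameter} If $K$ is an infinite compact subgroup of $\GL(V)$, there is a non-zero $X\in\mathrm{End}(V)$ such that $\exp(sX)\in K$ for all small enough $s\in F$.
\end{Lem}

{\bf Proof:} As $K$ is not discrete, there are non-zero $X_j\rightarrow 0$ with $\exp(X_j)\in K$, hence $\exp(\Z X_j)\subset K$. If $F=\Q_q$, take $X=X_j$ for a large $j$ and use the density of $\Z$ in $\Z_q$. If $F=\R$, we may assume that $X_j/\|X_j\|$ converges to some $X$. Then $\lfloor s/\|X_j\|\rfloor X_j\rightarrow sX$, so $\exp(sX)\in K$ for every $s$.
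\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{vector}:} Write $G=VC$ with $C$ a compact set. The image $K$ of $G$ in $\GL(V)$ is also the image of $C$, so it is compact.

$(b)\Rightarrow(c)$ Let $N\neq V$ be a $K$-invariant subspace. Proposition \ref{obstruction}, with $A=V/N$, says that $N$ is compact, i.e.\ $N=0$. For $N=0$ it also says that $K$ is infinite.

$(c)\Rightarrow(a)$ Let $L$ be a non-proper length function on $G$. Since $G=VC$, it is bounded along some sequence $v_n\rightarrow\infty$ in $V$. Let $m$ be a bound for $L$ on this sequence, on $C$, and on the unit ball of $V$. Conjugating by elements of $C$, we get
\begin{equation}\label{conj}
L(kv)\leq L(v)+2m\qquad(k\in K,\ v\in V).
\end{equation}
Choose scalars $\varepsilon_n\rightarrow 0$ with $\|\varepsilon_nv_n\|=1$. After extraction, $\varepsilon_nv_n$ converges to some $w\neq 0$. Let $X$ be given by Lemma \ref{oneparameter}. As $Kw$ spans $V$, there is $k\in K$ such that $y=Xkw$ is non-zero. For any fixed $t\in F$,
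$$\exp(t\varepsilon_nX)kv_n-kv_n=\frac{\exp(t\varepsilon_nX)-1}{\varepsilon_n}\,k(\varepsilon_nv_n)\;\longrightarrow\;ty.$$
For large $n$, the left-hand side is a difference of two points of $Kv_n$, so its length is at most $6m$ by (\ref{conj}); and it differs from $ty$ by a vector of the unit ball. Hence $L(ty)\leq 7m$ for every $t\in F$.

By irreducibility, $V$ is the sum of $d$ lines of the form $Fk_iy$, with $k_i\in K$. On each of them $L\leq 9m$, by (\ref{conj}). So $L\leq(9d+1)m$ on $G=VC$.
\hfill$\square$

\subsection{Proof of Theorem \ref{amenable}}\label{last}

Theorem \ref{vector} and Lemma \ref{quotient}(2) give $(c)\Rightarrow(a)$. For $(b)\Rightarrow(c)$, assume that $G$ has property $BP_{L^p}$.

\medskip
{\bf Claim:} For some closed normal subgroup $W$, the group $G/W$ contains a closed, co-compact, normal subgroup $V\simeq F^d$ with $d\geq 1$.

\medskip
The Claim finishes the proof. Indeed $W$ is then compact by Proposition \ref{obstruction}, and Theorem \ref{vector} applies to $G/W$, which has $BP_{L^p}$ by Lemma \ref{quotient}(1). To prove the Claim we use three classical facts. In the last two, $F$ is a non-Archimedean local field of characteristic 0.
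\begin{enumerate}
\item[(F1)] The solvable radical of an amenable connected Lie group is co-compact (Furstenberg; see Theorem 3.8 in \cite{Pat}).
\item[(F2)] A linear algebraic $F$-group is a semi-direct product $\mathbb{U}\rtimes\mathbb{M}$ of $F$-subgroups, with $\mathbb{U}$ unipotent and the identity component $\mathbb{M}^0$ reductive (Mostow \cite{Mos}).
\item[(F3)] If $\mathbb{M}^0$ is a connected reductive $F$-group and $\mathbb{M}^0(F)$ is amenable, then the center of $\mathbb{M}^0(F)$ is co-compact.
\end{enumerate}
We recall how (F3) follows from the theorem of Bruhat, Tits and Rousseau, which says that an anisotropic reductive $F$-group has a compact group of $F$-points (see \cite{Pra}). Let $\mathbb{S}$ be the adjoint group of $\mathbb{M}^0$. If $\mathbb{S}$ were isotropic, then by Jacobson--Morozov $\mathbb{M}^0(F)$ would contain a closed copy of $\mathrm{SL}_2(F)$ or $\mathrm{PSL}_2(F)$, contrary to amenability. So $\mathbb{S}(F)$ is compact. The map $\mathbb{M}^0(F)\rightarrow\mathbb{S}(F)$ has central kernel and is open, being a submersion. Its image is an open subgroup, hence is compact.

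\subsubsection{The Lie case}

By (F1), $G$ has closed, connected, solvable, normal subgroups which are co-compact. Let $R$ be one of least dimension; it is non-trivial because $G$ is not compact. The subgroup $R'=\overline{[R,R]}$ is closed, connected, solvable and normal in $G$. It differs from $R$ by solvability, so it has smaller dimension and is not co-compact. Thus the connected abelian Lie group $R/R'$ is isomorphic to $\R^d\times\T^e$ with $d\geq 1$. Take for $W$ the inverse image in $R$ of the characteristic subgroup $\T^e$, and set $V=R/W$.

\subsubsection{The algebraic case}

By (F2), $G=U\rtimes M$ with $U=\mathbb{U}(F)$ and $M=\mathbb{M}(F)$. Let $A$ be the center of $\mathbb{M}^0(F)$. It is normal in $M$, and co-compact by (F3). Moreover $M$ acts on $A$ through the finite group $M/\mathbb{M}^0(F)$. So Proposition \ref{obstruction}, applied to $M=G/U$, forces $A$ to be compact. Hence $M$ is compact, and the nilpotent Lie algebra $\mathfrak{u}$ of $U$ is non-zero. Take $W=\exp[\mathfrak{u},\mathfrak{u}]$. Then $V=U/W\simeq\mathfrak{u}/[\mathfrak{u},\mathfrak{u}]$ is a non-zero $F$-vector space, and $G/W=V\rtimes M$. This proves the Claim.
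\hfill$\square$

\end{document}
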